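\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\convdist}{\stackrel{d}{\rightarrow}}
\newcommand{\myendproof}{\hfill$\blacksquare$}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{A Short Analysis of Decentralized Quantile Estimation with One-Bit Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of estimating a quantile of an unknown distribution with $m$ sensors, each of which reports one bit per observation to a fusion center. Rajagopal and Wainwright showed that after $n$ rounds, the centralized error rate $O(1/[nm])$ is attained with $\log m$ bits of feedback per round, and even with a single bit. Their proof invokes two general theorems on stochastic approximation, together with an asymptotic analysis of truncated binomial moments. We give a short, self-contained proof. One inequality for the potential $\sinh^2 x$ yields both strong consistency and a sharp bound on the mean-squared error. A telescoping sum then reduces asymptotic normality to the central limit theorem for independent bounded variables. No martingale limit theorem, stopping time or truncation is needed. The argument also shows that the rescaled mean-squared error converges to the asymptotic variance.
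\end{abstract}

{\bf Keywords:} Decentralized inference; quantile estimation; one-bit feedback; stochastic approximation; Lyapunov functions.

\section{Introduction}

A sensor limited to one bit per observation can still report whether that observation lies below a threshold. With feedback from a fusion center, a network of such sensors can steer a common threshold towards a prescribed quantile. Rajagopal and Wainwright~\cite{RW} proved that very little feedback is required: with one broadcast bit per round, the asymptotic variance in a large network is only $\pi/2$ times that of the centralized sample quantile.

Their protocols are Robbins--Monro recursions~\cite{RM} with step size $1/n$, on which there is an extensive literature. Almost sure convergence is usually deduced from the theorems of Blum~\cite{Blum} or Robbins and Siegmund~\cite{RS}. Asymptotic normality goes back to Chung~\cite{Chung}, Hodges and Lehmann~\cite{HL}, Sacks~\cite{Sacks} and Fabian~\cite{Fabian}; see Lelong~\cite{Lelong} and Flamand and Brunel~\cite{FB} for more recent treatments. The obstacle in quantile problems is that the drift is bounded, so that the squared error does not contract uniformly. The usual route therefore has three stages: prove convergence, use it to localize the recursion near the root, and apply a limit theorem for dependent variables. The paper~\cite{RW} imports this theory from Benveniste et al.~\cite{BMP}.

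A separate line of work obtains moment bounds from potentials that are quadratic at the root and grow exponentially away from it. Gadat and Panloup~\cite{GP} and Costa and Gadat~\cite{CG} do so for step sizes $n^{-a}$ with $a<1$. In related work, Zhang et al.~\cite{ZHCX} use a piecewise potential to obtain error bounds of order $1/n$ for recursive quantiles. Hyperbolic potentials are also familiar from balancing games~\cite{Spencer}.

This paper uses a potential of this kind to prove the results of~\cite{RW} from first principles. Our observation is that, in suitable units, the function $\sinh^2 x$ contracts on the whole line at a rate arbitrarily close to the local rate at the root. A single inequality therefore gives consistency for every gain, and the sharp error bound for every stable gain, with nothing left to localize. The other devices that we use are classical. Weighting a recursion by powers of $n$ comes from Chung~\cite{Chung}. Comparing it with a weighted sum of its noise terms follows Sacks~\cite{Sacks} and, for independent terms, Kersting~\cite{Kersting}.

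Section~\ref{SecSetup} describes the protocols and states the theorems, and Section~\ref{SecAnalysis} contains their complete proofs. Section~\ref{SecExt} treats intermediate amounts of feedback and noisy links. Section~\ref{SecDisc} compares the argument with earlier ones.

\section{Problem Set-up and Decentralized Protocols}
\label{SecSetup}

\subsection{Observation model}

Fix a level $\alpha\in(0,1)$. Let $F$ be a distribution function, and let $\theta^*$ satisfy
\begin{equation}\label{EqnAssume}
F(\theta^*)=\alpha,\qquad p:=F'(\theta^*)\in(0,\infty).
\end{equation}
This is our only assumption on $F$; it holds whenever $F$ has a positive derivative everywhere, as in~\cite{RW}. At time $n$, sensor $i\in\{1,\ldots,m\}$ observes $X_n(i)$, and all observations are i.i.d.\ with law $F$. The centralized benchmark is the sample quantile of all $nm$ observations. Its error, multiplied by $\sqrt n$, is asymptotically normal with variance $\alpha(1-\alpha)/(mp^2)$; see~\cite{Serfling}.

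\subsection{Protocol specification}

Given the current estimate $\theta_n$, sensor $i$ sends the bit $\ind(X_{n+1}(i)\le\theta_n)$. The fusion center thus learns $S_{n+1}(\theta_n)$, where
\[
S_{n+1}(\theta):=\sum_{i=1}^m\ind(X_{n+1}(i)\le\theta)\;\sim\;\mathrm{Bin}(m,F(\theta)).
\]
In the \emph{$\log(m)$-bit protocol}, it broadcasts this count, and all parties compute
\begin{equation}\label{EqnMbf}
\theta_{n+1}=\theta_n+\frac Kn\Big(\alpha-\frac{S_{n+1}(\theta_n)}m\Big).
\end{equation}
In the \emph{$1$-bit protocol}, it announces only whether the count exceeds $m\alpha$, and the update is
\begin{equation}\label{Eqn1bf}
\theta_{n+1}=\theta_n+\frac{K_m}n\Big(\ind\big(S_{n+1}(\theta_n)\le m\alpha\big)-\beta\Big).
\end{equation}
Here $K$ and $K_m$ are positive gains, and the offset $\beta$ is defined through
\[
P_{m,i}(r):=\binom mi r^i(1-r)^{m-i},\qquad
G_m(r):=\sum_{i=0}^{\lfloor m\alpha\rfloor}P_{m,i}(r),\qquad
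\beta:=G_m(\alpha).
\]
Both recursions run over $n\ge1$, from any bounded $\theta_1$ that is independent of the later observations. This covers an arbitrary fixed $\theta_0$ followed by an initial step of any size.

\subsection{Convergence results}

The following are Theorems~1 and~2 of~\cite{RW}. We write $A:=\sqrt{2\pi\alpha(1-\alpha)}$.

\begin{theorem}[$\log(m)$-bit feedback]\label{ThmMbf}
The sequence~\eqref{EqnMbf} has the following properties.
\begin{enumerate}
\item[(a)] For every $K>0$ and every initial condition, $\theta_n\to\theta^*$ almost surely.
\item[(b)] If $Kp>\frac12$, then $\sqrt n(\theta_n-\theta^*)\convdist\normal(0,v)$ and $n\E(\theta_n-\theta^*)^2\to v$, where
\[
v=\frac{K^2\alpha(1-\alpha)}{2Kp-1}\,\frac1m.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[$1$-bit feedback]\label{Thm1bf}
The sequence~\eqref{Eqn1bf} has the following properties.
\begin{enumerate}
\item[(a)] For every $K_m>0$ and every initial condition, $\theta_n\to\theta^*$ almost surely.
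\item[(b)] If $\gamma_m:=K_m|G_m'(\alpha)|\,p>\frac12$, then $\sqrt n(\theta_n-\theta^*)\convdist\normal(0,v_m)$ and $n\E(\theta_n-\theta^*)^2\to v_m$, where
\[
v_m=\frac{K_m^2\,\beta(1-\beta)}{2\gamma_m-1}.
\]
\item[(c)] If $K_m=K$ is constant, then (b) applies for all large $m$, and as $m\to\infty$,
\[
v_m\sim\frac{K^2A}{8Kp\sqrt m-4A}.
\]
The asymptotic mean-squared error is thus $O(1/[n\sqrt m])$.
\item[(d)] If $K_m=K/\sqrt m$ with $K>A/(2p)$, then (b) applies for all large $m$, and as $m\to\infty$,
\[
v_m\sim\frac1m\,\frac{K^2A}{8Kp-4A}.
\]
The asymptotic mean-squared error is thus $O(1/[nm])$.
\end{enumerate}
\end{theorem}

\noindent\emph{Remarks:} The convergence of second moments is an addition to~\cite{RW}, which establishes the limit laws. Our statement also corrects two slips in part (b) of the original Theorem~2. First, the variance is printed there with $\theta^*$ in place of $\alpha$ as the binomial threshold. Second, the condition $\gamma_m>\frac12$, which is the one used in the proof, is called equivalent to $K_m>A/(2p\sqrt m)$. The two thresholds agree only asymptotically in $m$, by~\eqref{EqnSlope} below. For instance, if $m=1$, $\alpha=0.1$ and $K_1p=0.4$, then the latter condition holds but the variance formula is negative. The restriction on $K$ in part (d) appears at the end of the original proof.

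\subsection{Comparative analysis}

The gain $K=1/p$ in Theorem~\ref{ThmMbf} reproduces the centralized variance. The gain $K=A/p$ in Theorem~\ref{Thm1bf}(d) gives $v_m\sim\frac\pi2\,\alpha(1-\alpha)/(mp^2)$, which is the factor $\pi/2$ mentioned above.

\section{Analysis}
\label{SecAnalysis}

Beyond basic measure-theoretic probability, we use Stirling's formula and the following textbook case of Lindeberg's central limit theorem~\cite[Theorem~27.2]{Billingsley}.

\medskip
\noindent{\bf CLT for independent variables:} Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ and bounded, with mean zero and variance $\sigma^2$. If the constants $w_{N,n}$ satisfy $\max_{n\le N}|w_{N,n}|\to0$ and $\sum_{n\le N}w_{N,n}^2\to\tau$, then $\sum_{n\le N}w_{N,n}\xi_n\convdist\normal(0,\tau\sigma^2)$.

\medskip
In both protocols, the update direction is a bounded non-increasing function of the error $x_n=\theta_n-\theta^*$. We therefore treat them together.

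\begin{proposition}\label{PropMain}
Let $H_1,H_2,\ldots$ be i.i.d., jointly measurable, random non-increasing functions from $\mathbb R$ to $[-B,B]$. Suppose that $h(x):=\E H_1(x)$ satisfies $h(0)=0$ and $h'(0)=-\gamma<0$, and put $\sigma^2:=\E H_1(0)^2$. Let $x_1$ be bounded and independent of these functions, and let
\[
x_{n+1}=x_n+\frac1nH_n(x_n).
\]
Then $x_n\to0$ almost surely. If $\gamma>\frac12$, then moreover $\sqrt n\,x_n\convdist\normal(0,v)$ and $n\E x_n^2\to v$, where $v=\sigma^2/(2\gamma-1)$.
\end{proposition}

\subsection{Proof of Proposition~\ref{PropMain}}

Each $x_n$ is bounded, so all expectations below are finite. Given the past, $H_n(x_n)$ has conditional mean $h(x_n)$. Put $\sigma_n^2:=\E H_n(x_n)^2\le B^2$.

\medskip
\noindent{\bf The basic inequality:} We claim that for each $\rho\in(0,2\gamma)$, there is a constant $C$ such that
\begin{equation}\label{EqnBasic}
N^\rho\,\E x_{N+1}^2\;\le\;C+\sum_{n=1}^N n^{\rho-2}e^{C/n}\sigma_n^2\qquad\text{for all }N\ge1.
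\end{equation}
Choose $c\in(\rho/2,\gamma)$, and then $\delta>0$ such that $|h(x)|\ge c|x|$ on $[-\delta,\delta]$. Replacing $x_n$, $H_n(x)$ and $B$ by $x_n/\delta$, $H_n(\delta x)/\delta$ and $B/\delta$ preserves the recursion and $\gamma$, and affects~\eqref{EqnBasic} only through $C$. We may thus assume that $\delta=1$. By monotonicity, $xh(x)\le0$ and
\[
|h(x)|\ge c\min(|x|,1)\ge c\,|\tanh x|\qquad\text{for all }x\in\mathbb R.
\]
Hence the function $V(x):=\sinh^2x$, whose derivative is $2\sinh x\cosh x$, satisfies
\begin{equation}\label{EqnDrift}
V'(x)h(x)\le-2cV(x),\qquad V''(x)=2\cosh 2x=2+4V(x).
\end{equation}
Since $V''(x+z)\le e^{2|z|}V''(x)$, Taylor's theorem gives
\[
V(x+z)\le V(x)+zV'(x)+z^2e^{2|z|}\big(1+2V(x)\big).
\]
Set $x=x_n$ and $z=H_n(x_n)/n$, and take expectations. For $u_n:=\E V(x_n)$, we obtain
\[
u_{n+1}\le\Big[1-\frac{2c}n+\frac{2B^2e^{2B}}{n^2}\Big]u_n+\frac{e^{2B/n}\sigma_n^2}{n^2}.
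\]
Because $2c>\rho$, the bracket is at most $(1-1/n)^\rho$ for all large $n$. For these $n$,
\[
n^\rho u_{n+1}-(n-1)^\rho u_n\le n^{\rho-2}e^{2B/n}\sigma_n^2.
\]
Summing over $n$ and using $x^2\le V(x)$ proves~\eqref{EqnBasic}.

\medskip
\noindent{\bf Almost sure convergence:} Take $0<\rho<\min(1,2\gamma)$. The right side of~\eqref{EqnBasic} is then bounded, so that $\E x_n^2=O(n^{-\rho})$. For an integer $q>1/\rho$, it follows that $\E\sum_k x_{k^q}^2<\infty$, and hence $x_{k^q}\to0$ almost surely. The whole sequence follows, since for $k^q\le n\le(k+1)^q$,
\[
|x_n-x_{k^q}|\le B\,\frac{(k+1)^q-k^q}{k^q}\longrightarrow0.
\]

\medskip
\noindent{\bf Mean-squared error:} From now on, let $\gamma>\frac12$. For fixed $x$, the variable $H_n(x)-H_n(0)$ has constant sign and mean $h(x)$. Therefore $D_n:=H_n(x_n)-H_n(0)$ satisfies
\begin{equation}\label{EqnNoise}
\E D_n^2\le2B\,\E|D_n|=2B\,\E|h(x_n)|\longrightarrow0,
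\end{equation}
by bounded convergence. In particular, $\sigma_n^2\to\sigma^2$. For $\rho\in(1,2\gamma)$, the right side of~\eqref{EqnBasic} thus equals $(\sigma^2+o(1))N^{\rho-1}/(\rho-1)$. Letting $N\to\infty$ and then $\rho\uparrow2\gamma$ yields
\begin{equation}\label{EqnMSE}
\limsup_{n\to\infty}\,n\E x_n^2\le v.
\end{equation}

\medskip
\noindent{\bf Asymptotic normality:} Define $g_n$ by $n^\gamma-(n-1)^\gamma=g_nn^{\gamma-1}$, so that $g_n\to\gamma$. The recursion can be written as
\[
n^\gamma x_{n+1}-(n-1)^\gamma x_n=n^{\gamma-1}\big[H_n(x_n)+g_nx_n\big].
\]
Summing over $n\le N$, with $w_{N,n}:=N^{1/2-\gamma}n^{\gamma-1}$, gives the identity
\begin{equation}\label{EqnTelescope}
\sqrt N\,x_{N+1}=\sum_{n=1}^Nw_{N,n}H_n(0)
+\sum_{n=1}^Nw_{N,n}\big[D_n-h(x_n)\big]
+\sum_{n=1}^Nw_{N,n}\big[h(x_n)+g_nx_n\big].
\end{equation}
Since $\gamma>\frac12$, the weights satisfy
\begin{equation}\label{EqnWeights}
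\max_{n\le N}w_{N,n}\to0,\qquad
\sum_{n=1}^Nw_{N,n}^2\to\frac1{2\gamma-1},\qquad
\sum_{n=1}^N\frac{w_{N,n}}{\sqrt n}=O(1).
\end{equation}
The first sum in~\eqref{EqnTelescope} converges in law to $\normal(0,v)$ by the CLT.

The terms of the second sum have conditional mean zero, and so are orthogonal. Its second moment is thus at most $\sum_nw_{N,n}^2\E D_n^2$, which tends to zero by~\eqref{EqnNoise} and~\eqref{EqnWeights}.

For the third sum, note that $h$ is bounded and differentiable at $0$. For every $\varepsilon>0$, there is therefore a constant $C_\varepsilon$ with $|h(x)+\gamma x|\le\varepsilon|x|+C_\varepsilon x^2$ on all of $\mathbb R$. Together with~\eqref{EqnMSE} and $g_n\to\gamma$, this gives $\E|h(x_n)+g_nx_n|=o(n^{-1/2})$. By~\eqref{EqnWeights}, the third sum tends to zero in $L^1$.

Hence $\sqrt n\,x_n\convdist\normal(0,v)$. Fatou's lemma for convergence in law then gives $\liminf n\E x_n^2\ge v$, which matches~\eqref{EqnMSE}.
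\myendproof

\subsection{Proof of Theorem~\ref{ThmMbf}}

Apply Proposition~\ref{PropMain} with $H_n(x)=K\big(\alpha-S_{n+1}(\theta^*+x)/m\big)$. Here $h(x)=K(\alpha-F(\theta^*+x))$, so that $\gamma=Kp$, and $\sigma^2=K^2\alpha(1-\alpha)/m$.
\myendproof

\subsection{Proof of Theorem~\ref{Thm1bf}}

Let $j:=\lfloor m\alpha\rfloor\le m-1$. Since $P_{m,i}'=m(P_{m-1,i-1}-P_{m-1,i})$, with $P_{m-1,-1}:=0$, the derivative of $G_m$ telescopes:
\begin{equation}\label{EqnDeriv}
G_m'(r)=\sum_{i=0}^jP_{m,i}'(r)=-m\,P_{m-1,j}(r).
\end{equation}
(This is the familiar formula for the density of a uniform order statistic. Indeed, the feedback bit records whether the $(j+1)$-st smallest observation exceeds $\theta_n$.)

\smallskip
\noindent(a), (b) Take $H_n(x)=K_m\big(\ind(S_{n+1}(\theta^*+x)\le j)-\beta\big)$, whose mean is
\[
h(x)=K_m\big[G_m(F(\theta^*+x))-G_m(\alpha)\big].
\]
By the chain rule and~\eqref{EqnDeriv}, we have $h'(0)=-\gamma_m<0$. Since $\sigma^2=K_m^2\beta(1-\beta)$, Proposition~\ref{PropMain} gives both claims.

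\smallskip
\noindent(c), (d) As $m\to\infty$, the CLT gives $\beta=\mathbb P[\mathrm{Bin}(m,\alpha)\le m\alpha]\to\frac12$. With $M:=m-1$ and $a:=j/M$, Stirling's formula gives
\begin{equation}\label{EqnStirling}
P_{M,j}(\alpha)\sim\frac{e^{-MI(a)}}{\sqrt{2\pi Ma(1-a)}},
\end{equation}
where
\[
I(a):=a\log\frac a\alpha+(1-a)\log\frac{1-a}{1-\alpha}
=\frac{(a-\alpha)^2}{2\alpha(1-\alpha)}+O(|a-\alpha|^3).
\]
Since $|a-\alpha|\le1/M$, the exponential factor tends to $1$. By~\eqref{EqnDeriv},
\begin{equation}\label{EqnSlope}
\gamma_m\sim K_m\,p\sqrt m/A.
\end{equation}
Thus $\gamma_m\to\infty$ in case (c), and $\gamma_m\to Kp/A>\frac12$ in case (d). In either case, part (b) applies for all large $m$, and
\[
v_m\sim\frac{K_m^2/4}{2K_mp\sqrt m/A-1}=\frac{K_m^2A}{8K_mp\sqrt m-4A}.
\]
Substituting $K_m=K$ and $K_m=K/\sqrt m$ gives the two stated formulas.
\myendproof

\section{Some extensions}
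\label{SecExt}

The two variants of the model considered in~\cite{RW} need no new estimates.

\subsection{Intermediate levels of feedback}

Suppose that the fusion center broadcasts $Q(S_{n+1}(\theta_n))$, where $Q$ is any non-increasing, non-constant function on $\{0,\ldots,m\}$. In the update~\eqref{Eqn1bf}, replace the indicator by this value, and replace $\beta$ by $\E Q(S)$, where $S\sim\mathrm{Bin}(m,\alpha)$. Up to an additive constant, $Q$ is a non-negative combination of the indicators $\ind(\,\cdot\le j)$. The telescoping identity~\eqref{EqnDeriv} therefore shows that Proposition~\ref{PropMain} applies with $\sigma^2=K_m^2\operatorname{Var}Q(S)$ and $\gamma=K_mbp$, where
\[
b:=m\sum_{j=0}^{m-1}\big[Q(j)-Q(j+1)\big]P_{m-1,j}(\alpha)>0.
\]
The protocol is thus strongly consistent, and the gain $K_m=1/(bp)$ gives the asymptotic variance $\operatorname{Var}Q(S)/(bp)^2$.

Now let $Q$ have a fixed finite list of jump sizes $d_k>0$, located at $m\alpha+t_k\sqrt m+O(1)$ for fixed numbers $t_k$. Applying~\eqref{EqnStirling} at each jump shows that this variance is asymptotic, as $m\to\infty$, to
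\[
\kappa\,\frac{\alpha(1-\alpha)}{mp^2},\qquad
\kappa:=\frac{2\pi\operatorname{Var}Q(S)}{\big(\sum_kd_k\,e^{-t_k^2/[2\alpha(1-\alpha)]}\big)^2}.
\]
After a summation by parts, $\kappa$ is the constant of~\cite[Theorem~3]{RW}.

\subsection{Noisy links}

Suppose that each sensor bit is flipped independently with probability $\epsilon<\frac12$. In law, this is the same as replacing the observation by $-\infty$ with probability $\epsilon$, by $+\infty$ with probability $\epsilon$, and keeping it otherwise. Thus $F$ becomes $\epsilon+(1-2\epsilon)F$. Our proofs never use finiteness of the observations. Both theorems therefore hold, for the same $\theta^*$, when $\alpha$ is replaced throughout by $\epsilon+(1-2\epsilon)\alpha$ and $p$ by $(1-2\epsilon)p$. This recovers the consistency statement and the variance formulas of~\cite[Proposition~1]{RW}.

\section{Discussion}
\label{SecDisc}

We have derived the convergence theorems of Rajagopal and Wainwright from one inequality and two telescoping sums. Inequality~\eqref{EqnBasic} replaces both the almost sure convergence theorem and the localization stage of the usual route. Identity~\eqref{EqnTelescope} replaces the limit theorem for stochastic approximation; its error terms are controlled by first and second moments, because~\eqref{EqnBasic} holds with no exceptional event removed. Identity~\eqref{EqnDeriv}, with Stirling's formula, replaces the two lemmas of~\cite{RW} on stochastic domination and truncated binomial moments.

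This economy relies on the increments being scalar, bounded and monotone, as they are in every protocol above. The general theorems of~\cite{Fabian,BMP} also cover vector recursions and unbounded noise, which our argument does not address.

\end{document}
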